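\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CONGEST}{\ensuremath{\mathsf{CONGEST}}\xspace}
\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\cov}{cov}
\newcommand{\mypara}[1]{\par\smallskip\noindent\textbf{#1}}

\title{The $\ln n$ Threshold for Distributed Set Cover and\\
Dominating Set with Small Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best approximation ratio that fast \CONGEST algorithms can
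achieve for set cover. For instances with $u$ elements on an $n$-node network,
the ratio $(1+\eps)(1+\ln u)$ is known to be achievable in polylogarithmic time.
We show that the ratio $(1-\eps)\ln u+O(1)$ has round complexity
$n^{\Theta(\eps)}$. The lower bound is unconditional, and it allows randomization
and unbounded local computation. For small universes we find the whole
trade-off. There are explicit constants $0=c_1<c_2<\dots$ with limit $1$ such
that, for $c_r\le c<c_{r+1}$, the ratio $c\ln u+O(1)$ has round complexity
$n^{1/r\pm o(1)}$, both deterministically and with randomization. For minimum
dominating set and minimum connected dominating set we prove the same threshold
in the broadcast \CONGEST model, where the ratio $(1-\eps)\ln n$ requires
$n^{\eps-o(1)}$ rounds.
\end{abstract}

\section{Introduction \& Related Work}

An instance of the set cover problem consists of a universe $U$ of $u$ elements
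and a family of $m$ subsets of $U$. The task is to cover $U$ with as few of these
sets as possible. The minimum dominating set (MDS) problem is the special case in
which $U$ is the node set of a graph and the sets are the inclusive
neighborhoods. The sequential approximability of both problems is settled. The
greedy algorithm has ratio $1+\ln u$, and ratio $1+\ln(\Delta+1)$ for MDS in
graphs of maximum degree $\Delta$~\cite{Joh74}. A long line of
work~\cite{LY94,Fei98,DS14} ended with the theorem that the ratio $(1-\eps)\ln u$
is $\mathsf{NP}$-hard to achieve.

Distributed algorithms have caught up with the greedy algorithm. After the
$O(\log\Delta)$-approximation of Jia, Rajaraman, and Suel~\cite{JRS02}, Kuhn,
Moscibroda, and Wattenhofer~\cite{KMW06} reached the ratio
$(1+\eps)(1+\ln(\Delta+1))$ in polylogarithmic randomized time in the \CONGEST
model, where messages have $O(\log n)$ bits. Deurer, Kuhn, and Maus~\cite{DKM19}
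obtained the same ratio deterministically in $2^{O(\sqrt{\log n\log\log n})}$
rounds, and they point out that their method extends to set cover. The network
decomposition of Rozho\v{n} and Ghaffari~\cite{RG20} made this running time
polylogarithmic, and local rounding~\cite{FGGKR23} gave still faster
$O(\log\Delta)$-approximations.

It is tempting to call this ratio optimal, but $\mathsf{NP}$-hardness does not
show that it is. Nodes may perform arbitrary local computations, and with large
messages this power matters: in the \LOCAL model, a $(1+\eps)$-approximation takes
only polylogarithmic time~\cite{GKM17,CL23}. Lower bounds that rest on locality,
such as those of~\cite{KMW16,FHY26}, therefore cannot exclude a fast algorithm
with a better ratio. Bachrach, Censor-Hillel, Dory, Efron, Leitersdorf, and
Paz~\cite{BCDELP19} ask whether efficient \CONGEST algorithms can beat the
sequential ratios. They prove that exact MDS needs $\tilde\Omega(n^2)$ rounds.
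They also prove logarithmic hardness of approximation for weighted distance-$k$
domination with $k\ge2$, and for weighted MDS against a restricted class of
algorithms. At the same time, they observe that a reduction from two-party
communication cannot give a hardness factor above $2$ for MDS, since each party
can dominate its own side optimally. The same obstacle prevents a direct use of
Nisan's two-party bound of $(\frac12-\eps)\log_2u$ for set cover~\cite{Nis02}.
Efron, Grossman, and Khoury~\cite{EGK20} brought multi-party reductions to the
\CONGEST model and used them for maximum independent set.

\subsection{Contributions}

We show that small messages alone force the sequential threshold, with the same
leading constant. As usual, a set cover instance is given by its incidence graph,
which has $n=u+m$ nodes and serves as the communication network. All of our lower
bounds hold for unweighted instances of diameter at most $6$.

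\begin{theorem}\label{thm:main}
For every fixed $\eps\in(0,1)$, the randomized \CONGEST complexity of computing a
$\big((1-\eps)\ln u+O(1)\big)$-approximation for set cover is $n^{\Theta(\eps)}$.
\end{theorem}

Here the constants in $\Theta(\eps)$ are absolute. The lower bound holds for every
additive constant in the ratio, and the upper bound holds for one that depends on
$\eps$. No set has more than $u$ elements, so the lower bound also applies when
the ratio is measured by the largest set size. In particular, the leading constant
achieved in~\cite{KMW06,DKM19,RG20} cannot be improved for set cover, even with
$n^{o(1)}$ rounds.

Theorem~\ref{thm:main} follows from a more precise result. Define
\[
  c_1=0\qquad\text{and}\qquad c_r=\frac{1}{r\ln\frac{r}{r-1}}\quad\text{for } r\ge2 .
\]
Thus $c_2\approx0.721$, $c_3\approx0.822$, $c_4\approx0.869$, and $c_r\to1$.

\begin{theorem}\label{thm:tradeoff}
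Let $r\ge1$ be a fixed integer.
\begin{enumerate}
\item[(a)] For every fixed $c<c_{r+1}$, any randomized \CONGEST algorithm for set
cover with ratio $c\ln u+O(1)$ needs $n^{1/r-o(1)}$ rounds, even on instances with
$u\le e^{\sqrt{\ln n}}$.
\item[(b)] There is a deterministic \CONGEST algorithm with ratio $c_r\ln u+2$
that takes $u^{O(1)}\cdot m^{1/r}$ rounds. For $r\ge2$, there is a randomized one
that, with high probability, achieves this ratio in
$(\OPT\cdot\log n)^{O(1)}\cdot m^{1/r}$ rounds.
\end{enumerate}
\end{theorem}

On instances with $u\le e^{\sqrt{\ln n}}$ the two parts match. For
$c_r\le c<c_{r+1}$, the complexity is $n^{1/r\pm o(1)}$ with or without
randomization, and its exponent jumps at each $c_r$. The algorithms use
exponential local computation.

We next turn to dominating sets. In the broadcast \CONGEST model, a node has to
send the same message to all of its neighbors. The algorithm of~\cite{KMW06} works
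in this model, and our next theorem shows that its leading constant is optimal
there. The theorem also covers the connected dominating set (CDS) problem, in
which the output must induce a connected subgraph.

\begin{theorem}\label{thm:broadcast}
For every fixed $\eps\in(0,1)$, any randomized broadcast \CONGEST algorithm that
computes a $(1-\eps)\ln n$-approximation for MDS or for minimum CDS needs
$n^{\eps-o(1)}$ rounds.
\end{theorem}

For MDS in the unrestricted \CONGEST model we do not reach the constant $1$. The
simplest case of our construction gives the constant $c_2=1/(2\ln2)$.

\begin{corollary}\label{cor:unicast}
For every fixed $\eps\in(0,1)$, any randomized \CONGEST algorithm that computes a
$\frac{1-\eps}{2}\log_2n$-approximation for MDS needs $n^{\eps-o(1)}$ rounds.
\end{corollary}

\subsection{Our Approach in a Nutshell}

\paragraph{The general framework:}
The sets of our instances lie on levels $0,\dots,r$, and the universe is divided
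into cells. On each level $j\ge1$ we embed an instance of multi-party set
disjointness whose items are polynomials. A set of level $i$ carries a polynomial
of its own level and a guess for one value of the polynomial of each later level.
If every disjointness instance has a common item, all guesses can be made correct,
and then one set per level partitions each cell. If none has a common item, almost
all guesses fail. A cell is then covered no faster than by random sets of density
$1/(r+1)$. The gap between the two cases is about $c_{r+1}\ln u$.

\paragraph{Hiding each level behind its own cut:}
The network has $r$ nested partitions. Only the sets of levels below $i$ cross the
$i$-th partition, and they are far fewer than the sets of level $i$. Hence a fast
algorithm cannot solve the disjointness instance of level $i$, even if the
instances of all other levels are public. A hybrid argument then switches the
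levels one at a time. For this to work, no level may reveal the common item of
another. This is why we use $r$ independent disjointness instances that are linked
only through guesses.

\paragraph{Why is one cut not enough?}
Suppose that the sets fall into $r$ classes and that we can solve the maximum
coverage problem exactly within each class. Repeatedly taking the most efficient
offer of any class gives the ratio $c_r\ln u+1$. A single cut creates just two
classes, however many parties there are: the few sets that cross the cut, and the
sets that lie inside one part. This suggests that ratios above
$c_2\ln u=\frac12\log_2u$ require several nested cuts. Our algorithm turns this
intuition into a theorem. It splits the sets of an arbitrary instance into $r$
classes, each of which can be gathered in about $m^{1/r}$ rounds.

\paragraph{Relation to earlier techniques:}
Our cells adapt the partition systems of Lund and Yannakakis~\cite{LY94} and
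Feige~\cite{Fei98}, and the levels are indexed as in the multilayered PCP of Dinur,
Guruswami, Khot, and Regev~\cite{DGKR05}. Error-correcting codes were used for
\CONGEST lower bounds in~\cite{BCDELP19}, and together with multi-party
disjointness in~\cite{EGK20}. McGregor and Vu~\cite{MV19} derived the threshold
$1-1/e$ for maximum coverage in data streams from multi-party disjointness.
Sampling the uncovered elements is a standard tool for streaming set
cover~\cite{DIMV14}. What we add are the nested partition systems, their
combination with nested cuts, and the matching algorithm.

\subsection{Outline}
Section~\ref{sec:model} fixes the model and states the communication lower bound
that we use. Section~\ref{sec:lower} contains the lower bounds. We construct the
cells in Section~\ref{sec:pieces} and the network in Section~\ref{sec:graph}, give
the simulation in Section~\ref{sec:simulation}, and choose the parameters in
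Section~\ref{sec:proofs}. Section~\ref{sec:upper} presents the algorithms and
completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:conclusions} lists
what remains open.

\section{Model \& Notation}\label{sec:model}

\paragraph{The \CONGEST Model~\cite{Pel00}.}
The network is a connected graph with $n\ge 3$ nodes, which have distinct
identifiers of $O(\log n)$ bits. In each synchronous round, a node performs an
arbitrary computation and sends $O(\log n)$ bits to each neighbor. In the
\emph{broadcast} \CONGEST model, all messages that a node sends in one round are
equal. Nodes know $n$, the maximum degree $\Delta$, and the identifiers of their
neighbors. In the end, each node declares whether it is part of the solution.

\paragraph{Set Cover and Approximation.}
The network of a set cover instance has one node per element and one node per set,
and each set is adjacent to its elements. Different nodes may represent equal
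sets. Nodes know $u$ and $m$. We write $\OPT$ for the size of an optimal solution.
A randomized algorithm has ratio $\rho$ if, with probability at least $2/3$, its
output is feasible and has size at most $\rho\cdot\OPT$. Our lower bounds also
cover algorithms whose output is always feasible and has expected size at most
$\rho\cdot\OPT$. They allow shared randomness and are proved for infinitely many
$n$.

For $r\ge2$ we have $1/c_r=\sum_{k\ge0}\frac{1}{(k+1)r^k}$, which lies between
$1+\frac1{2r}$ and $\frac{r}{r-1}$. Thus $c_r$ is increasing in $r$, and
\begin{equation}\label{eq:cr}
  \Big(1-\frac1r\Big)^r=e^{-1/c_r},\qquad 1-\frac1r\le c_r\le1-\frac1{2r+1}.
\end{equation}

\paragraph{Multi-Party Disjointness.}
Each of $q\ge2$ players holds a subset of a ground set of size $N$. The players
communicate by writing on a common blackboard, and the cost of a protocol is the
largest total number of bits written. An input is \emph{disjoint} if the subsets
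are pairwise disjoint. It is \emph{intersecting} if some item lies in all $q$
subsets. The players have to tell these two cases apart.

\begin{theorem}[Chakrabarti, Khot, and Sun~\cite{CKS03}]\label{thm:cks}
Every randomized protocol that distinguishes disjoint from intersecting inputs
with probability at least $2/3$ has cost $\Omega(N/(q\log q))$.
\end{theorem}

Shared randomness saves only $O(\log(qN))$ bits~\cite{New91}. For $N\ge q^3$,
protocols with shared randomness therefore have cost $\Omega(N/q^2)$. We need the
following standard consequence.

\begin{lemma}\label{lem:distributions}
There is an absolute constant $\kappa>0$ with the following property. For
$N\ge q^3$ and $\gamma\in(0,1)$, there are distributions $\mu^0$ on disjoint inputs
and $\mu^1$ on intersecting inputs such that every randomized protocol $\Pi$ of
cost at most $\kappa\gamma^2N/q^2$ satisfies
$\Pr_{\mu^1}[\Pi\text{ accepts}]-\Pr_{\mu^0}[\Pi\text{ accepts}]<\gamma$.
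\end{lemma}
\begin{proof}
Consider the finite zero-sum game in which the maximizer picks a deterministic
protocol $\Pi$ within the cost bound, the minimizer picks a disjoint input $x^0$
and an intersecting input $x^1$, and the payoff is $\Pi(x^1)-\Pi(x^0)$. Suppose
that the value is at least $\gamma$. Then some randomized protocol accepts each
intersecting input with a probability that exceeds that of each disjoint input by
at least $\gamma$. Running it $O(1/\gamma^2)$ times and counting the acceptances
solves the problem at cost $O(\kappa N/q^2)$, which is impossible for small
$\kappa$. Hence the value is less than $\gamma$. Let $\mu^0$ and $\mu^1$ be the
marginals of an optimal mixed strategy of the minimizer.
\end{proof}

\section{Hardness of Approximation}\label{sec:lower}

All lower bounds use one construction. Its parameters are positive integers $r$,
$\ell$, and $N_1,\dots,N_r$. We set $t=r+1$, $N_0=1$, and
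$d=2+\lceil\log_2\max_iN_i\rceil$, and we choose a prime $q$ and an integer $M$ with
\begin{equation}\label{eq:parameters}
  t^4d\,\ell^5\le q\le2t^4d\,\ell^5,\qquad
  M=1+\big\lfloor \ell\ln(tq^r)\cdot(t/r)^{\ell}\big\rfloor .
\end{equation}
We assume that $N_i\ge q^3$ for all $i\ge1$. In our applications, $q$ is
polylogarithmic in each of $N_1,\dots,N_r$.

\subsection{Nested Partition Systems}\label{sec:pieces}

\begin{definition}[Pieces]
Let sets $X_{j,a}\subseteq[M]$ be given for $1\le j\le r$ and $a\in\F_q$. The
\emph{pieces} of level $0$ and of level $i\in\{1,\dots,r\}$ are
\[
  Q_0(a_1,\dots,a_r)=[M]\setminus\bigcup_{j\ge1}X_{j,a_j},\qquad
  Q_i(a_i,\dots,a_r)=X_{i,a_i}\setminus\bigcup_{j>i}X_{j,a_j},
\]
where all $a_j\in\F_q$. We identify a piece by its level and its arguments, and we
call $a_j$ its \emph{$j$-symbol}. Two pieces of levels $i<j$ \emph{match} if they
have the same $j$-symbol.
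\end{definition}

\begin{lemma}\label{lem:pieces}
The sets $X_{j,a}$ can be chosen such that the following statements hold.
\begin{enumerate}
\item For all $a_1,\dots,a_r\in\F_q$, the pieces $Q_0(a_1,\dots,a_r)$ and
$Q_i(a_i,\dots,a_r)$, $1\le i\le r$, partition $[M]$.
\item Every collection of at most $\ell$ pieces that covers $[M]$ contains two
matching pieces.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement holds for every choice. A point $e$ lies in the piece of level
$i\ge1$ exactly if $i$ is the largest index with $e\in X_{i,a_i}$, and it lies in
the piece of level $0$ exactly if there is no such index.

For the second statement, put each $e\in[M]$ into each $X_{j,a}$ independently with
probability $1/(j+1)$. A piece of level $i\in\{0,\dots,r\}$ then contains $e$ with
probability
\[
  \frac1{i+1}\prod_{j=i+1}^{r}\frac{j}{j+1}=\frac1t .
\]
Fix a collection of at most $\ell$ pieces, no two of which match, and fix a point
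$e$. The condition $e\in X_{j,a}$ is required only by pieces of level $j$ with
$j$-symbol $a$. The condition $e\notin X_{j,a}$ is required only by pieces of a
smaller level with $j$-symbol $a$. As there is no match, the collection does not
require both for any pair $(j,a)$. After negating the indicator variables of the
second kind, the events ``$e\notin Q$'' for the pieces $Q$ of the collection are
all decreasing in the same independent variables. By Harris's
inequality~\cite{Har60}, the probability that they all occur is at least the
product of their probabilities. So $e$ is uncovered with probability at least
$(1-1/t)^\ell=(r/t)^\ell$.

Different points are independent. By \eqref{eq:parameters}, the collection thus
covers $[M]$ with probability at most $\exp(-M(r/t)^\ell)<(tq^r)^{-\ell}$. There are
at most $tq^r$ pieces and hence at most $(tq^r)^\ell$ nonempty collections of at
most $\ell$ pieces. A union bound finishes the proof.
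\end{proof}

\subsection{The Lower Bound Graph}\label{sec:graph}

Fix sets $X_{j,a}$ as in Lemma~\ref{lem:pieces}. For $1\le i\le r$, fix a set $Y_i$
of $N_i$ nonconstant polynomials over $\F_q$ of degree less than $d$. This is
possible because $q^d-q\ge N_i$. An \emph{input} is a tuple $A=(A_1,\dots,A_r)$,
where $A_i=(A_{i,\beta})_{\beta\in\F_q}$ is a $q$-party disjointness input over the
ground set $Y_i$. Let $L_{i,\beta}$ consist of $A_{i,\beta}$ and the constant
polynomial $\beta$. These lists are never empty. If $A_i$ is disjoint, then the $q$
lists $L_{i,\beta}$ are pairwise disjoint. We define a set cover instance with
network $G_A$ as follows.

\mypara{Elements:}
A \emph{cell} is a pair $(b,p)\in\F_q^r\times\F_q^r$. Every cell has its own copy of
$[M]$ as elements. In addition, for every $b\in\F_q^r$ there is an element $h_b$,
called a \emph{hub}.

\mypara{Groups:}
For $0\le i\le r$, a \emph{group} of level $i$ is a tuple
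$(b_1,\dots,b_i;\,p_{i+1},\dots,p_r)$ over $\F_q$. It \emph{spans} the $q^r$ cells
$(b,p)$ that agree with it in these coordinates. There are $q^r$ groups per level,
and every cell is spanned by exactly one group of each level.

\mypara{Sets:}
Each group of level $i\ge1$ has a set $(y;a_{i+1},\dots,a_r)$ for every polynomial
$y\in Y_i\cup\F_q$ and all $a_{i+1},\dots,a_r\in\F_q$. This set is \emph{active} if
$y\in L_{i,b_i}$. In every cell $(b,p)$ spanned by its group, an active set contains
the piece
\[
  Q_i\big(y(p_i),a_{i+1},\dots,a_r\big).
\]
Each group of level $0$ has a set $(a_1,\dots,a_r)$ for all $a_1,\dots,a_r\in\F_q$.
It is always active and contains $Q_0(a_1,\dots,a_r)$ in every cell spanned by its
group. In both cases we call $a_j$ the set's \emph{guess} for level $j$. Finally,
every set of a group $(b_1,\dots,b_i;\,p_{i+1},\dots,p_r)$, active or not, contains
all hubs whose index starts with $b_1,\dots,b_i$. Sets contain no other elements.

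\smallskip
For the domination problems we use the graph $G_A^+$, which arises from $G_A$ by
joining the sets of each group into a clique. The nodes and their identifiers do
not depend on $A$. If $m_i$ denotes the number of sets of level $i$, then
\begin{equation}\label{eq:sizes}
  N_i\le m_i\le q^{2r}N_i,\qquad u=q^{2r}M+q^r,\qquad
  \ln u=\ell\ln(t/r)+O(r\log q).
\end{equation}

\begin{lemma}\label{lem:yes}
For every input $A$, each element lies in some set, and $G_A$ has diameter at most
$6$. If $A_1,\dots,A_r$ are all intersecting, then there is a cover of size $tq^r$
that is also a dominating set of $G_A^+$, and $G_A^+$ has a CDS of size $(t+1)q^r$.
\end{lemma}
\begin{proof}
Given a cell $(b,p)$, pick any $y_j\in L_{j,b_j}$ for $1\le j\le r$, and let
$a_j=y_j(p_j)$. In the groups that span the cell, the sets $(a_1,\dots,a_r)$ and
$(y_i;a_{i+1},\dots,a_r)$, $1\le i\le r$, are active. By Lemma~\ref{lem:pieces} they
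cover the cell. Moreover, every set contains a hub, and every set of level $0$
contains all hubs. So every node is within distance $3$ of a fixed set of level $0$.

Now suppose that for each $j$ some $y_j$ lies in all of the sets $A_{j,\beta}$. From
the group $(b_1,\dots,b_i;\,p_{i+1},\dots,p_r)$ choose the set with guesses
$a_j=y_j(p_j)$ for $j>i$ and, if $i\ge1$, with polynomial $y_i$. By the previous
paragraph, these $tq^r$ sets cover all elements. They include a node of every
clique, so they dominate $G_A^+$. Adding the $q^r$ hubs makes them connected.
\end{proof}

\begin{lemma}\label{lem:no}
If $A_1,\dots,A_r$ are all disjoint, then every cover and every dominating set of
$G_A^+$ has size at least $\ell q^r$.
\end{lemma}
\begin{proof}
Elements are adjacent only to sets. A dominating set therefore becomes a cover if
we replace each of its elements by a set containing it, and it suffices to consider
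a cover $\mathcal C$. The \emph{load} of a group is the number of its sets in
$\mathcal C$. The load of a cell is the sum of the loads of the $t$ groups that span
it, so the average load of a cell is $|\mathcal C|/q^r$. We call a group or a cell
\emph{light} if its load is at most $\ell$. All groups that span a light cell are
light. By Lemma~\ref{lem:pieces}, for every light cell there are two active sets of
$\mathcal C$, from light groups of levels $i<j$, whose pieces in this cell match. We
say that the cell has an \emph{$(i,j)$-match} if there are two such sets.

\mypara{Counting the $(i,j)$-matches:}
Fix $i<j$, and fix all coordinates of a cell except $b_j$ and $p_j$. The group of
level $i$ that spans the cell now depends only on $p_j$, and the group of level $j$
depends only on $b_j$. Let $P\subseteq\F_q^2$ consist of the points $(p_j,a)$ such
that the level-$i$ group for $p_j$ is light and has a set in $\mathcal C$ with guess
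$a$ for level $j$. Let $\mathcal Y$ consist of the polynomials of the active sets of
$\mathcal C$ in those of the $q$ level-$j$ groups that are light. Both $P$ and
$\mathcal Y$ have size at most $\ell q$.

For $x\in P$, let $\deg(x)$ be the number of polynomials in $\mathcal Y$ whose graph
passes through $x$, and let $Z=\sum_{x\in P}\deg(x)$. An $(i,j)$-match at
$(b_j,p_j)$ gives a polynomial $y\in\mathcal Y\cap L_{j,b_j}$ with
$(p_j,y(p_j))\in P$. Since the lists of level $j$ are pairwise disjoint, $y$
determines $b_j$. So at most $Z$ of the $q^2$ pairs $(b_j,p_j)$ have an
$(i,j)$-match. Two distinct polynomials share at most $d-1$ points, which gives
\[
  \sum_{x\in P}\deg(x)^2\le Z+(d-1)|\mathcal Y|^2\le d(\ell q)^2 .
\]
By the Cauchy--Schwarz inequality, $Z^2\le|P|\cdot d(\ell q)^2\le d(\ell q)^3$.
Together with \eqref{eq:parameters}, this shows that
$Z/q^2\le\sqrt{d\ell^3/q}\le1/(t^2\ell)$.

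\mypara{Bounding the size of the cover:}
We average over the fixed coordinates and sum over the at most $t^2/2$ pairs $i<j$.
This shows that at most a $1/(2\ell)$ fraction of the cells is light. Hence
$|\mathcal C|/q^r\ge(\ell+1)\big(1-\frac1{2\ell}\big)\ge\ell$.
\end{proof}

\subsection{Simulation via Nested Cuts}\label{sec:simulation}

For $1\le i\le r$, let $\Lambda_i=m_0+\dots+m_{i-1}$ in the \CONGEST model, and let
$\Lambda_i=1$ in the broadcast \CONGEST model.

\begin{lemma}[Simulation Lemma]\label{lem:simulation}
Suppose that an algorithm with $T\ge1$ rounds has, for all inputs $A$,
\begin{itemize}
\item ratio at most $(\ell-1)/t$ for set cover on $G_A$ or for MDS on $G_A^+$, or
\item ratio at most $(\ell-1)/(t+1)$ for minimum CDS on $G_A^+$.
\end{itemize}
Then
\[
  T=\Omega\Big(\min_{1\le i\le r}\frac{N_i}{q^4\,u\,\Lambda_i\log n}\Big).
\]
\end{lemma}
\begin{proof}
Let $f(A)$ be the probability that the output has size less than $\ell q^r$. We
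compare an input whose levels are all intersecting with one whose levels are all
disjoint. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, $f$ is at least $2/3$ on the
first and at most $1/3$ on the second. If the ratio holds in expectation instead,
then $f$ is at least $1/\ell$ on the first, by Markov's inequality, and $0$ on the
second. In either case the difference is at least $1/(3\ell)$.

\mypara{The hybrid argument:}
Let $\gamma=1/(3r\ell)$, and let $\mu_j^0,\mu_j^1$ be the distributions of
Lemma~\ref{lem:distributions} for the ground set $Y_j$. For $0\le i\le r$, let $f_i$
be the expectation of $f(A)$ when the $A_j$ are drawn independently, from $\mu_j^1$
for $j\le i$ and from $\mu_j^0$ for $j>i$. As $f_r-f_0\ge1/(3\ell)$, there is an
index $i\ge1$ with $f_i-f_{i-1}\ge\gamma$. By averaging, we can fix all $A_j$ with
$j\ne i$ such that
\begin{equation}\label{eq:advantage}
  \mathbb E_{A_i\sim\mu_i^1}[f(A)]-\mathbb E_{A_i\sim\mu_i^0}[f(A)]\ge\gamma .
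\end{equation}
We now give a protocol that accepts the disjointness input $A_i$ with probability
$f(A)$. The fixed inputs of the other levels are known to all players.

\mypara{Dividing the nodes:}
Player $\beta\in\F_q$ holds $A_{i,\beta}$. She \emph{owns} the elements of all cells
with $b_i=\beta$, all hubs with $b_i=\beta$, and the sets of all groups of level at
least $i$ with $b_i=\beta$. The remaining nodes are the sets of levels $0,\dots,i-1$,
and we call them \emph{public}. All neighbors of an owned set have the same owner as
the set. Consequently, every edge joins two nodes with the same owner, two public
sets, or an element and a public set. The input $A_{i,\beta}$ only determines which
level-$i$ sets of player $\beta$ are active. So each player knows all edges at her
own nodes and at the public nodes.

\mypara{Running the algorithm:}
Each player first writes down the largest degree of her nodes, so that everyone
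learns $\Delta$. She then simulates her own nodes and \emph{all} public nodes, taking
their random bits from the shared randomness. The only messages that she lacks are
those sent to public sets by the elements of other players. In each round, the
players therefore write all messages from elements to public sets on the board, in a
fixed order and padded to equal length. In the \CONGEST model there are at most
$u(m_0+\dots+m_{i-1})$ such messages. In the broadcast model, one message per element
suffices. At the end, each player writes how many of her nodes are in the output, and
the players accept if the whole output has size less than $\ell q^r$.

Since $q\le u$, the cost is $O(Tu\Lambda_i\log n)$. By \eqref{eq:advantage} and
Lemma~\ref{lem:distributions}, it exceeds $\kappa\gamma^2N_i/q^2$, which is
$\Omega(N_i/q^4)$ because $r\ell\le q$.
\end{proof}

\subsection{Proofs of the Lower Bounds}\label{sec:proofs}

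In each proof, $K$ is an integer that tends to infinity. The parameters $r$, $\ell$,
and $d$ are at most $\polylog K$. Thus $q\le\polylog K$, and the assumption
$N_i\ge q^3$ holds for large $K$.

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}(a)]
Let $N_i=K^i$ and $\ell=\lceil\sqrt{\ln K}\rceil$. As $r$ is fixed, \eqref{eq:sizes}
gives
\[
  \ln u=(1+o(1))\,\ell\ln(t/r)=(1+o(1))\frac{\ell}{t\,c_{r+1}}
  \qquad\text{and}\qquad K^r\le n\le K^{r+o(1)} .
\]
Since $\ln(t/r)\le\ln2<1$, we have $u\le e^{\sqrt{\ln n}}$ for large $K$. Since
$c<c_{r+1}$, we also have $c\ln u+O(1)\le(\ell-1)/t$ for large $K$. Finally,
$\Lambda_i\le rq^{2r}K^{i-1}$. Lemma~\ref{lem:simulation} yields
\[
  T\ge\frac{K}{u\cdot\polylog K}=K^{1-o(1)}=n^{1/r-o(1)} .\qedhere
\]
\end{proof}

The threshold does not depend on the universe being this small. If we instead choose
$\ell$ with $(t/r)^\ell=\Theta(\sqrt K)$, the same calculation gives a lower bound of
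$n^{1/(2r)-o(1)}$ rounds on instances with $u=n^{1/(2r)\pm o(1)}$.

\begin{proof}[Proof of Theorem~\ref{thm:broadcast}]
Here $\Lambda_i=1$, so all levels can use the same $N_i$. Let
\[
  r=\big\lceil(\ln K)^{1/3}\big\rceil,\qquad N_1=\dots=N_r=K,\qquad
  \ell=1+\Big\lceil(t+1)\big((1-\eps)\ln K+\sqrt{\ln K}\big)\Big\rceil .
\]
Then $r\log q=o(\sqrt{\ln K})$. From \eqref{eq:sizes} and $\ln(t/r)\le1/r$ we obtain
$\ln u\le(1-\eps+o(1))\ln K$. For large $K$ this implies
$K\le n\le(tq^{2r}+1)K$, and so $\ln n=\ln K+o(\sqrt{\ln K})$. It follows that
$(1-\eps)\ln n\le(\ell-1)/(t+1)$. Lemma~\ref{lem:simulation} thus applies to both MDS
and CDS, and it yields $T\ge K/(u\cdot\polylog K)\ge n^{\eps-o(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unicast}]
Let $r=1$, $N_1=K$, and $\ell=1+\lceil(1-\eps)\log_2K+\sqrt{\ln K}\rceil$. By
\eqref{eq:sizes}, we have $u=K^{1-\eps+o(1)}$, $\log_2n=\log_2K+O(\log\log K)$, and
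$\Lambda_1\le q^2$. Hence $\frac{1-\eps}2\log_2n\le(\ell-1)/2$ for large $K$, and
Lemma~\ref{lem:simulation} yields $T\ge n^{\eps-o(1)}$.
\end{proof}

\section{Beating the Greedy Ratio}\label{sec:upper}

We now show that the constants $c_r$ are exact. Every node of a set cover network is
within distance $2$ of a set of a fixed optimal cover, and a shortest path has at
most five nodes within distance $2$ of any one node. So the diameter $D$ is less than
$5\cdot\OPT$. We use a BFS tree for global communication. It can be built in $O(D)$
rounds, and it makes any $x$ messages known to all nodes in $O(D+x)$
rounds~\cite{Pel00}.

\paragraph{Algorithm Outline:}
Two elements that lie in many common sets are joined by many disjoint paths, and
they can exchange a lot of data. If two elements lie in few common sets, then there
are few such sets to report. We use this to sort the sets into $r$ classes that can
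each be gathered quickly. The algorithm then proceeds greedily, but each step adds an
optimal selection of several sets from one class.

\begin{lemma}[Gathering Lemma]\label{lem:gather}
Let $W\subseteq U$ be a set of $w\ge1$ marked elements. There is a partition
$\mathcal S_1,\dots,\mathcal S_r$ of the sets that intersect $W$ with the following
property. Let $\cov_j(k)$ be the largest number of elements of $W$ that at most $k$
sets of $\mathcal S_j$ can cover. In $O(D+rw^4m^{1/r})$ deterministic \CONGEST rounds,
all nodes can learn all values $\cov_j(k)$ and then, for one pair $(j,k)$ of their
choice, a selection that attains $\cov_j(k)$.
\end{lemma}
\begin{proof}
First, all nodes learn the identifiers in $W$. The \emph{record} of a set $S$ consists
of its identifier and its \emph{trace} $S\cap W$, and it fits into $O(w)$ messages.
Each set sends its record to its elements in $W$. For distinct $e,e'\in W$, let
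$\lambda(e,e')$ be the number of sets that contain both. Node $e$ can compute this
number, and we make all of these numbers globally known.

\mypara{Defining the classes:}
For $1\le j\le r$, let $H_j$ be the graph on $W$ in which $e$ and $e'$ are adjacent if
$\lambda(e,e')\ge m^{(j-1)/r}$. A set with a nonempty trace belongs to $\mathcal S_j$
if $j$ is the largest index such that its trace lies within one component of $H_j$.
Such an index exists because every trace is a clique of $H_1$. For $j<r$, each set of
$\mathcal S_j$ contains two elements that are not adjacent in $H_{j+1}$, and each such
pair lies in fewer than $m^{j/r}$ sets. Hence $|\mathcal S_j|\le w^2m^{j/r}$. This bound
is trivially true for $j=r$ as well.

\mypara{Gathering the records:}
All nodes know the graphs $H_j$ and agree on a rooted spanning tree of each of their
components. The record of a set in $\mathcal S_j$ starts at the element of its trace
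with the smallest identifier and travels to the root of its component of $H_j$. We
process the fewer than $rw$ tree edges one after the other, from the leaves to the
roots. At most $O(w^3m^{j/r})$ messages have to cross an edge $\{e,e'\}$ of $H_j$. The
sets that contain $e$ and $e'$ provide at least $m^{(j-1)/r}$ edge-disjoint paths of
length $2$ between them. So one tree edge takes $O(w^3m^{1/r})$ rounds.

\mypara{Combining the components:}
Each root of $H_j$ now knows all sets of $\mathcal S_j$ that intersect its component.
For each $k\le w$, it computes by brute force how many elements of the component can
be covered by $k$ of them. These $O(rw^2)$ numbers are made globally known. The
components of $H_j$ are disjoint and no trace from $\mathcal S_j$ meets two of them.
Every node thus obtains $\cov_j(k)$ by maximizing over the ways to divide the budget
$k$ among the components. For the chosen pair $(j,k)$, the roots announce the at most
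$w$ sets of an optimal selection.
\end{proof}

\begin{lemma}\label{lem:progress}
Let $r\ge2$. In the setting of Lemma~\ref{lem:gather}, there are a class $j$ and an
integer $k$ with $1\le k\le\OPT$ such that
$1-\cov_j(k)/w\le\exp\big(-k/(c_r\OPT)\big)$.
\end{lemma}
\begin{proof}
Let an optimal cover have $k_j$ sets in $\mathcal S_j$, and let these sets cover a
fraction $z_j$ of $W$. Then $\sum_jk_j\le\OPT$ and $\sum_jz_j\ge1$. The AM--GM inequality
and \eqref{eq:cr} give
\[
  \prod_{j=1}^r(1-z_j)\le\Big(1-\frac1r\Big)^r=e^{-1/c_r}
  \le\prod_{j=1}^r\exp\Big(-\frac{k_j}{c_r\OPT}\Big).
\]
A class with $k_j=0$ contributes the factor $1$ to both products, and not all $k_j$ are
$0$. So some class with $k_j\ge1$ satisfies $1-z_j\le\exp(-k_j/(c_r\OPT))$. The claim
follows because $\cov_j(k_j)\ge z_jw$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}(b)]
For $r=1$, Lemma~\ref{lem:gather} with $W=U$ finds an optimal cover. Let $r\ge2$. We try
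the guesses $g=1,2,\dots$ for $\OPT$ in this order. For a guess $g$, let
$\eta=1/(8g\ln n)$ and $w_g=\lceil(g+4)\eta^{-2}\ln n\rceil$. We start with the empty
solution and repeat the following steps while the set $R$ of uncovered elements is
nonempty.
\begin{enumerate}
\item The deterministic algorithm sets $W=R$. The randomized algorithm does the same
if $|R|\le w_g$, and otherwise it draws a uniformly random subset $W\subseteq R$ of size
$w_g$. To do so, the elements of $R$ are numbered along the BFS tree and the root
announces $w_g$ of the numbers.
\item Apply Lemma~\ref{lem:gather}, and find a pair $(j,k)$ with $1\le k\le g$ and
$1-\cov_j(k)/|W|\le e^{-k/(c_rg)}$.
\item Add the corresponding at most $k$ sets to the solution, at a \emph{charge} of $k$.
\end{enumerate}
We abandon the guess if Step~2 finds no pair or if the total charge exceeds
$(c_r\ln u+2)g$. The first guess that is not abandoned provides the output, which is a
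cover. Each guess takes $O(g\log n)$ iterations. The ratio and both running times
therefore follow from Lemma~\ref{lem:gather} once we show that the guess $g=\OPT$ is not
abandoned.

Let $g=\OPT$. By Lemma~\ref{lem:progress}, Step~2 always finds a pair. Call $W$
\emph{good} if, for every selection of at most $g$ sets, the uncovered fraction of $R$
exceeds the uncovered fraction of $W$ by at most $\eta$. Clearly $W=R$ is good. There
are at most $n^g$ selections. By Hoeffding's inequality for sampling without
replacement~\cite{Hoe63}, a random $W$ fails to be good with probability at most
$n^ge^{-2\eta^2w_g}\le n^{-8}$. So with high probability, $W$ is good in all iterations.

Consider an iteration with a good $W$, and let $x=k/(c_rg)$. We have $x\ge1/g$ and
$e^{-x}\ge e^{-1/c_r}\ge1/4$. The iteration multiplies $|R|$ by at most
\[
  e^{-x}+\eta\le e^{-x}(1+4\eta)\le e^{-x+4\eta}
  \le\exp\Big(-x\Big(1-\frac1{2\ln n}\Big)\Big).
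\]
As long as $R$ is nonempty, the values $x$ of the past iterations therefore sum to at
most $(1+1/\ln n)\ln u\le\ln u+1$. The total charge before any iteration is thus at most
$c_rg(\ln u+1)\le(c_r\ln u+1)g$, and the iteration itself adds at most $g$.
\end{proof}

\paragraph{Instances with a Large Optimum:}
The randomized algorithm is fast only if $\OPT$ is small. If $\OPT$ is large, the usual
randomized rounding already beats $\ln u$. Combining the two gives our main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the lower bound, let $r=\lceil1/\eps\rceil$. By \eqref{eq:cr} we have
$c_{r+1}>1-\eps$, so Theorem~\ref{thm:tradeoff}(a) gives a bound of
$n^{1/r-o(1)}\ge n^{\eps/2-o(1)}$ rounds.

For the upper bound we may assume $\eps\le1/8$, since the whole network can be gathered
at one node in $O(n^2)$ rounds. Let $r=\lfloor1/(4\eps)\rfloor\ge2$. Then
$1/r\le8\eps$, and $c_r\le1-\eps$ by \eqref{eq:cr}. By flooding the smallest identifier
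for $O(u^{2\eps})$ rounds, the nodes either obtain a spanning BFS tree of depth
$O(u^{2\eps})$ or all learn that $D>5u^{2\eps}$, which implies $\OPT>u^{2\eps}$. In the
first case, they run the randomized algorithm above with the guesses $g\le u^{2\eps}$.
This takes $n^{O(\eps)}$ rounds. With high probability, either it returns a cover for a
guess $g\le\OPT$, and we are done, or it returns nothing and $\OPT>u^{2\eps}$.

It remains to treat the case $\OPT>u^{2\eps}$. The algorithm of~\cite{KMW06} computes, in
$O(\eps^{-4}\log^2n)$ \CONGEST rounds, a fractional cover $(x_S)$ of total value at most
$(1+\eps)\OPT$. Each set $S$ joins the solution independently with probability
$\min\{1,\,x_S(1-2\eps)\ln u\}$. Afterwards, each uncovered element adds one of its sets.

The number of sets that join in the first step has mean and variance at most
$\nu=(1-\eps-2\eps^2)\,\OPT\ln u$. By Chebyshev's inequality, with probability at least
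$8/9$ this number is at most
\[
  \nu+3\sqrt\nu\le(1+2\eps^2)\nu+\frac{9}{8\eps^2}
  \le(1-\eps)\,\OPT\ln u+\frac{9}{8\eps^2}.
\]
An element stays uncovered with probability at most $u^{-(1-2\eps)}$. By Markov's
inequality, the second step adds at most $9u^{2\eps}\le9\cdot\OPT$ sets with probability at
least $8/9$. With probability at least $7/9$, the ratio is thus
$(1-\eps)\ln u+O(\eps^{-2})$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

For set cover in the \CONGEST model, and for MDS and CDS in the broadcast \CONGEST
model, limited bandwidth rules out the ratio $(1-\eps)\ln u$, respectively
$(1-\eps)\ln n$, just as limited computation does in the sequential setting. Unbounded
local computation does not improve the leading constant in $n^{o(1)}$ rounds. For set
cover it does help with any polynomial number of rounds. The algorithms of
Section~\ref{sec:upper} also apply to MDS in the \CONGEST model, where each node simulates
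one element and one set. They give a $((1-\eps)\ln n+O(1))$-approximation in
$n^{O(\eps)}$ rounds.

The main case that we leave open is MDS in the unrestricted \CONGEST model with
$n^{o(1)}$ rounds. There, the best constant in front of $\ln n$ lies between $1/(2\ln2)$
and $1$. More levels do not help in our construction: each level must be larger than the
previous one by a factor of at least $u$, so that $\ln u\le(\ln n)/r$. It would also be
interesting to find the exact exponent in Theorem~\ref{thm:main} for universes of
arbitrary size, and to make its upper bound deterministic.

\end{document}
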